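\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\ov}{{\rm ov}}
\newcommand{\cind}{{\rm CIND}}
\newcommand{\type}{{\rm type}}
\newcommand{\sub}{{\rm Sub}}
\newcommand{\stab}{{\rm stab}}
\newcommand{\core}{{\rm core}}
\newcommand{\irs}{{\rm IRS}}

\begin{document}
\title{\bf Automorphic Orbits and Small Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kechris and Quorning showed that for $n>101$ the automorphic images of the word $aba^2b^2\cdots a^nb^n$ in $\F_2$ form a $C'(1/6)$ family, and from this they obtained continuum many characteristic random subgroups of $\F_2$. We give a short proof of their theorem, valid for $n\geq 44$. It rests on the bounded cancellation lemma and needs no description of $\Aut(\F_2)$.

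The same argument produces such a word in every non-abelian free group of finite rank, a case they left open.
\end{abstract}

\section{Introduction}

{\bf (A)} An {\bf invariant random subgroup} of a countable group $\Gamma$ is a conjugation invariant Borel probability measure on the space $\sub(\Gamma)$ of its subgroups. If the measure is preserved by all of $\Aut(\Gamma)$, it is a {\bf characteristic random subgroup}, see \cite{BGK17}. In \cite{KQ19} Kechris and Quorning introduced a co-induction operation for invariant random subgroups and used it, among other things, to build characteristic random subgroups of the free group $\F_2=\langle a,b\rangle$. The hard step in their paper is a theorem on small cancellation, and that theorem is our subject.

For a subset $S$ of a free group, let $\tilde S$ consist of the cyclically reduced conjugates of the elements of $S$ and of their inverses. The set $S$ has the {\bf $C'(\lambda)$ cancellation property} if every common initial segment $u$ of two distinct words $x,y\in\tilde S$ satisfies $|u|<\lambda\min\{|x|,|y|\}$.

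\begin{thm}\label{main}
Let $w=aba^2b^2\cdots a^nb^n$ with $n\geq 44$. Then the orbit $\{\eta(w)\mid\eta\in\Aut(\F_2)\}$ has the $C'(1/6)$ cancellation property. Moreover, $\eta(w)$ is conjugate to $w^{\pm1}$ only if $\eta$ is inner.
\end{thm}

In particular $\{\eta(w)\mid \eta\in T\}$ has the $C'(1/6)$ property for every transversal $T$ of the inner automorphisms in $\Aut(\F_2)$. For $n>101$ this is \cite[Theorem 1.6]{KQ19}.

\medskip
{\bf (B)} The proof in \cite{KQ19} starts from an explicit list of representatives for $\Out(\F_2)$, taken from \cite{CMZ81}. It then compares the images of sixteen variants of $w$ under pairs of representatives, in nine separate claims. We keep its general plan, which is to measure both the words $\eta(w)$ and their common subwords against $\|\eta(a)\|+\|\eta(b)\|$, where $\|\cdot\|$ is cyclically reduced length. The list and the case analysis are replaced by two uses of bounded cancellation.

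The first use reduces the comparison of $\eta(w)$ with $\eta\alpha(w)$ to that of $w$ with $\alpha(w)$. The second is the main point. A long common subword of $w$ and $\alpha(w)$ contains $a^7$ and $b^7$. Applying $\alpha^{-1}$ to $\alpha(w)$, we find in $w$ a cube of the longer of $\alpha^{-1}(a)$ and $\alpha^{-1}(b)$, up to conjugacy and inversion. But the only primitive words whose cubes occur in $w$ are letters. So, up to an inner automorphism, $\alpha$ permutes the letters, and a look at the exponents finishes the proof.

Bounded cancellation is due to Cooper \cite{C87}, and the explicit constant we need is in \cite{BFH97} and \cite{GJLL98}. We include the usual proof by the folds of Stallings \cite{S83}. A version for positive automorphisms of $\F_2$ already appears in \cite[Section 8.5]{KQ19}. Closest to our first step is the work of Kapovich \cite{K26}, who uses bounded cancellation to show that for a generic word $v$ each single image $\eta(v)$ has the $C'(\lambda)$ property. Lemma \ref{transfer}(3) below is an estimate of the same kind as his, but here the images under different automorphisms must also be compared. Our second step is related to the result of Hyde, O'Connor and Shpilrain \cite{HOS24} that $a^kb^k$ occurs in no cyclically reduced automorphic image of a given word once $k$ is large. It is also related to the malcharacteristic subgroups of Logan \cite{L17}, where an automorphism is likewise shown to permute the letters and is then identified from exponents. See also \cite{GL19} for random subgroups.

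\medskip
{\bf (C)} Kechris and Quorning left open whether their theorem has an analog in higher rank. As our argument does not rely on the structure of $\Out(\F_2)$, it also gives the following, which to our knowledge is new.

\begin{thm}\label{higher}
Let $2\leq r<\infty$ and $\lambda>0$. There is $w\in\F_r\setminus\{e\}$ whose $\Aut(\F_r)$-orbit has the $C'(\lambda)$ cancellation property and such that $\eta(w)$ is conjugate to $w^{\pm1}$ only if $\eta$ is inner.
\end{thm}

\begin{cor}\label{crs}
Let $2\leq r<\infty$.
\begin{itemize}
\item[(1)] Some conjugacy class $c$ of $\F_r$ is disjoint from the subgroup generated by the classes $g\cdot c$, for $g\in\Out(\F_r)\setminus\{e\}$.
\item[(2)] $\F_r$ has continuum many non-atomic characteristic random subgroups that are weakly mixing for the action of $\Aut(\F_r)$.
\end{itemize}
\end{cor}

For $r=2$ these are the consequences drawn in \cite{KQ19}. Part (2) was first proved in \cite{BGK17}. For all $r$, both parts can also be extracted from the work of Osin \cite{O22}, which uses the acylindrical hyperbolicity of $\Aut(\F_r)$ and Dehn filling.

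\medskip
Section 2 contains bounded cancellation and a criterion derived from it, and Section 3 proves Theorem \ref{main}. These two sections are self-contained. Section 4 treats higher rank. In Section 5 we deduce Corollary \ref{crs} and, for completeness, give a direct proof of the co-induction theorem \cite[Theorem 1.1]{KQ19}.

\section{Bounded cancellation}

Here we estimate how an automorphism changes lengths and overlaps.

Fix a basis $a_1,\dots,a_r$ of $\F_r$. The {\bf letters} are the elements $a_i^{\pm1}$, and a {\bf signed permutation} is an automorphism that permutes the letters. Let $\Tr$ be the Cayley tree, with its edges labelled by letters. Each $g\neq e$ translates a line $A(g)$ of $\Tr$, its {\bf axis}, by the amount $\|g\|$. The axis is contained in every non-empty connected $g$-invariant subset of $\Tr$, and it passes through $e$ exactly when $g$ is cyclically reduced. Its label is the bi-infinite periodic word obtained by repeating the cyclic reduction of $g$. We write $\ov(g,h)$ for the number of edges in $A(g)\cap A(h)$.

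Given $\eta\in\Aut(\F_r)$, subdivide each edge of $\Tr$ labelled $a_i$ into $|\eta(a_i)|$ edges and call the resulting tree $\Sr$. Then $\eta$ extends to a map of graphs $f\colon\Sr\to\Tr$ with $f(gp)=\eta(g)f(p)$.

\begin{lem}\label{bcc}
Let $L=\sum_i|\eta(a_i)|$. For any vertices $p,q$ of $\Sr$, the path $f([p,q])$ stays within distance $L$ of the geodesic $[f(p),f(q)]$.
\end{lem}

\begin{proof}
The map $f$ covers a map from a graph with $L$ edges to the rose, and that map is injective on fundamental groups. Factor it as fewer than $L$ folds followed by an immersion. A fold identifies two edges $\varepsilon_1,\varepsilon_2$ with the same initial vertex. Their terminal vertices differ, since otherwise the loop $\varepsilon_1\bar\varepsilon_2$ would be killed. So in a reduced path the fold creates cancellation only at subpaths $\bar\varepsilon_1\varepsilon_2$ and $\bar\varepsilon_2\varepsilon_1$. Two such subpaths are never adjacent, and the edges on the two sides of one never cancel, as either event would put some $\varepsilon_i\bar\varepsilon_i$ in the path.

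Hence, on universal covers, a fold sends each geodesic between vertices into the $1$-neighborhood of the geodesic joining the images of its ends. Folds do not increase distances, so these errors add up to less than $L$. Finally, the immersion lifts to an isometric embedding.
\end{proof}

Define the {\bf size} of $\eta$ by
\[L(\eta)=\min_{v\in\F_r}\sum_i|v\eta(a_i)v^{-1}|.\]
Thus $L(\eta)\geq r$, with equality exactly when $\eta$ is a signed permutation up to an inner automorphism.

\begin{lem}\label{transfer}
Let $\eta\in\Aut(\F_r)$ and $g,h\in\F_r\setminus\{e\}$.
\begin{itemize}
\item[(1)] If $g=u_1\cdots u_m$ is cyclically reduced as written, then
\[\|\eta(g)\|\geq\sum_{i}\|\eta(u_i)\|-2mL(\eta).\]
\item[(2)] If $\ov(g,h)\geq k\|h\|$ for an integer $k\geq1$, then
\[\ov(\eta(g),\eta(h))\geq k\|\eta(h)\|-2L(\eta).\]
\item[(3)] If each $a_i$ labels at most $M$ edges of $A(g)\cap A(h)$, then
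\[\ov(\eta(g),\eta(h))\leq (M+2)L(\eta).\]
\end{itemize}
\end{lem}

\begin{proof}
Nothing changes when $\eta$ is composed with an inner automorphism, so assume that $L(\eta)=L=\sum_i|\eta(a_i)|$.

(1) If $uv$ is reduced as written, then Lemma \ref{bcc} puts $\eta(u)$ within $L$ of $[e,\eta(uv)]$, so $|\eta(uv)|\geq|\eta(u)|+|\eta(v)|-2L$. Applying this repeatedly to $g^j$ gives $|\eta(g)^j|\geq j\sum_i|\eta(u_i)|-2jmL$. Divide by $j$ and let $j\to\infty$.

For (2) and (3), note that $f(A(g))$ is connected and $\eta(g)$-invariant, so it contains $A(\eta(g))$. Choose a vertex $p$ of $\Sr$ on $A(g)$ with $f(p)\in A(\eta(g))$. Lemma \ref{bcc}, applied to the segments $[g^{-j}p,g^jp]$, shows that all of $f(A(g))$ is within $L$ of $A(\eta(g))$. The same holds for $h$.

(2) Take a vertex $p$ such that $p$ and $h^kp$ lie on both axes. Their images under $f$ are at least $k\|\eta(h)\|$ apart, and each is within $L$ of both $A(\eta(g))$ and $A(\eta(h))$. So the geodesic between these images lies on both lines, except for at most $L$ edges at each end.

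(3) Let $J=A(g)\cap A(h)$ or, if this is empty, let $J$ be the vertex of $A(g)$ nearest to $A(h)$. Any vertex $z$ of $A(\eta(g))\cap A(\eta(h))$ can be written as $z=f(p)=f(q)$ with $p\in A(g)$ and $q\in A(h)$. The segment $[p,q]$ meets $J$, so by Lemma \ref{bcc} the vertex $z$ is within $L$ of $f(J)$. Since $f(J)$ is a path of length at most $ML$, any two such vertices are at most $ML+2L$ apart.
\end{proof}

This gives a criterion in which only one automorphism appears at a time.

\begin{prop}\label{criterion}
Let $w\in\F_r\setminus\{e\}$ and let $\ell,M,\lambda>0$ satisfy $M+2<\lambda\ell$. Suppose that for every $\alpha\in\Aut(\F_r)$:
\begin{itemize}
\item[(i)] $\|\alpha(w)\|\geq\ell L(\alpha)$;
\item[(ii)] either $\alpha$ is inner and fixes $w$, or each $a_i$ labels at most $M$ edges of $A(w)\cap A(\alpha(w))$.
\end{itemize}
Then the orbit of $w$ has the $C'(\lambda)$ cancellation property, and $\eta(w)$ is conjugate to $w^{\pm1}$ only if $\eta$ is inner.
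\end{prop}

\begin{proof}
The orbit is closed under conjugation. So let $x=\eta(w)^{\pm1}$ and $y=\zeta(w)^{\pm1}$ be distinct cyclically reduced words with a common initial segment $u\neq e$, where $\eta,\zeta\in\Aut(\F_r)$ and $L(\eta)\leq L(\zeta)$. As $x$ and $x^{-1}$ begin with different letters, $y\neq x^{\pm1}$, and so $\alpha=\eta^{-1}\zeta$ does not fix $w$. The segment $[e,u]$ lies on the axes of both $x$ and $y$. By (ii), Lemma \ref{transfer}(3) and (i),
\[|u|\leq\ov(\eta(w),\eta\alpha(w))\leq(M+2)L(\eta)<\lambda\ell L(\eta)\leq\lambda\min\{|x|,|y|\}.\]

If $\eta(w)$ is conjugate to $w^{\pm1}$, then some $\alpha$ in the outer class of $\eta$ has $A(\alpha(w))=A(w)$, and $\alpha$ is inner by (ii).
\end{proof}

\section{The free group of rank two}

We now check the criterion for $w=aba^2b^2\cdots a^nb^n$, where $n\geq44$. Let $W=\cdots www\cdots$ be the label of $A(w)$. Its {\bf syllables}, that is, its maximal subwords in one letter, are $a,b,a^2,b^2,\dots,a^n,b^n$, and each occurs once per period.

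The first lemma is well known, see \cite[Lemma 1]{HOS24}.

\begin{lem}\label{size}
For $\eta\in\Aut(\F_2)$ we have $L(\eta)=\|\eta(a)\|+\|\eta(b)\|$.
\end{lem}

\begin{proof}
Conjugate the pair $x=\eta(a)$, $y=\eta(b)$ so that $e$ is a vertex of $A(x)$ nearest to $A(y)$. Then $x$ is cyclically reduced, and $y=uy_0u^{-1}$ as a reduced word with $y_0$ cyclically reduced. If $u\neq e$, no cancellation occurs between powers of $x$ and powers of $y$. All elements of $\F_2=\langle x,y\rangle$ outside $\langle x\rangle$ then have length at least $3$, which forces $a,b\in\langle x\rangle$, a contradiction. So $x$ and $y$ are both cyclically reduced.
\end{proof}

Recall that an element is {\bf primitive} if it belongs to a basis.

\begin{lem}\label{cube}
If $z$ is primitive and $z^3$ is a subword of $W$, with $z$ cyclically reduced, then $z$ is a letter.
\end{lem}

\begin{proof}
Suppose $z$ involves both $a$ and $b$. A change of letter inside the first copy of $z$ starts a syllable of $W$ of length less than $|z|$, and the same syllable appears again $|z|$ places later. Hence $|w|$ divides $|z|$. Both exponent sums of $z$ are then multiples of $n(n+1)/2$, which is impossible for a primitive element. So $z$ is a power of a letter and, being primitive, a letter.
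\end{proof}

Call the words $ba^kb^ka^{k+1}b$, for $7\leq k<n$, the {\bf markers} of $W$.

\begin{lem}\label{rigid}
Let $\alpha\in\Aut(\F_2)$. If $A(w)\cap A(\alpha(w))$ contains a segment labelled by a marker, then $\alpha$ is inner and fixes $w$.
\end{lem}

\begin{proof}
Put $\beta=\alpha^{-1}$ and choose $c\in\{a,b\}$ with $\|\beta(c)\|$ maximal, so that $L(\beta)\leq2\|\beta(c)\|$ by Lemma \ref{size}. The marker contains $c^7$, so $\ov(\alpha(w),h)\geq7$ for some conjugate $h$ of $c$. By Lemma \ref{transfer}(2),
\[\ov(w,\beta(h))\geq7\|\beta(c)\|-2L(\beta)\geq3\|\beta(c)\|.\]
Thus $W$ contains the cube of a cyclically reduced conjugate of $\beta(c)^{\pm1}$. Lemma \ref{cube} gives $\|\beta(c)\|=1$, so $L(\beta)=2$. Therefore $\alpha$ agrees with a signed permutation $\sigma$ up to an inner automorphism.

The label of $A(\alpha(w))$ is then $\sigma(W)$, whose syllables have lengths $1,1,2,2,\dots,n,n$, repeated periodically. The pattern $k,k,k+1$ of the marker occurs in this sequence once per period, and it never occurs backwards. So the syllables $a^k,b^k$ of the marker are the syllables $\sigma(a)^k,\sigma(b)^k$ of $\sigma(W)$. Hence $\sigma$ is the identity and $\alpha$ is inner. If $v$ is the vertex where this $a^k$ begins, then $v^{-1}wv$ and $v^{-1}\alpha(w)v$ are both the cyclic permutation of $w$ that starts with $a^kb^k$. So $\alpha(w)=w$.
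\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Split $w$ into its $2n$ syllables. Lemmas \ref{transfer}(1) and \ref{size} give
\[\|\alpha(w)\|\geq\frac{n(n+1)}{2}L(\alpha)-4nL(\alpha),\]
so condition (i) of Proposition \ref{criterion} holds with $\ell=n(n-7)/2$.

A subword of $W$ that contains no marker lies strictly between the first letter of one marker and the last letter of the next. It is therefore contained in
\[a^kb^ka^{k+1}b^{k+1}a^{k+2}\quad(k\leq n-2)\qquad\text{or}\qquad a^{n-1}b^{n-1}a^nb^n\,ab\cdots a^7b^7a^8.\]
Each letter occurs in it at most $\max\{3n-3,\,2n+35\}\leq3n$ times. By Lemma \ref{rigid}, condition (ii) holds with $M=3n$.

Finally, $M+2<\ell/6$ says that $n^2-43n-24>0$, which is true for $n\geq44$.
\end{proof}

\section{Free groups of higher rank}

Lemma \ref{size} fails in higher rank, where the images of the letters no longer control $L(\eta)$. Words of length two do control it, so we put their powers into $w$ instead.

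Fix $r\geq2$. Let $P$ be the set of words $cd$, where $c,d$ are letters with $d\neq c^{\pm1}$, and put $K(\eta)=\max_{s\in P}\|\eta(s)\|$. The next lemma is a variant of a standard fact about Lipschitz constants in Outer space, compare \cite[Proposition 3.15]{FM11}.

\begin{lem}\label{helly}
For $\eta\in\Aut(\F_r)$ we have $L(\eta)\leq r(K(\eta)-1)$.
\end{lem}

\begin{proof}
Write $x_i=\eta(a_i)$ and $K=K(\eta)$. For $i\neq j$, conjugate so that $e$ is a vertex of $A(x_i)$ nearest to $A(x_j)$. Then one of $x_ix_j$ and $x_ix_j^{-1}$ is cyclically reduced as written, and so
\[\|x_i\|+\|x_j\|+2d(A(x_i),A(x_j))\leq K.\]
The vertices $p$ with $d(p,x_ip)=\|x_i\|+2d(p,A(x_i))\leq K-1$ span a subtree $D_i$. By the inequality, $D_i$ contains $A(x_i)$ and meets every $A(x_j)$. Finitely many subtrees that meet pairwise have a common vertex $p$, and then $|p^{-1}x_ip|\leq K-1$ for all $i$.
\end{proof}

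\begin{proof}[Proof of Theorem \ref{higher}]
Choose a sequence of letters $(c_k)_{k\in\Z}$, of some period $m$, with $\{c_kc_{k+1}\mid k\in\Z\}=P$. For a large multiple $n$ of $m$, let
\[w=(c_1c_2)(c_2c_3)^2\cdots(c_nc_{n+1})^n,\]
and let $W=\cdots www\cdots$. Call the factors $(c_kc_{k+1})^k$ {\bf blocks}. They are recovered by cutting $W$ between equal adjacent letters, and their lengths are $2,4,\dots,2n$, each occurring once per period.

Each $s\in P$ equals $c_kc_{k+1}$ for all $k$ in some residue class modulo $m$, and the members of that class in $[1,n]$ add up to at least $n(n-m)/2m$. By Lemmas \ref{transfer}(1) and \ref{helly}, condition (i) of Proposition \ref{criterion} holds with
\[\ell=\frac{n(n-m)}{2mr}-2n.\]
In particular, for large $n$ we have $\|\alpha(w)\|>2$ for all $\alpha$. Put $k_0=2r+4$.

\medskip
\noindent{\bf Claim:} {\it Suppose $A(w)\cap A(\alpha(w))$ contains $m$ consecutive blocks of $W$, all with exponent at least $k_0$, and one further letter on each side. Then $\alpha$ is inner and fixes $w$.}

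\medskip
\noindent{\it Proof of Claim.} Let $\beta=\alpha^{-1}$ and pick $s\in P$ with $\|\beta(s)\|=K(\beta)$. One of the $m$ blocks contains $s^{k_0}$, and $k_0K(\beta)-2L(\beta)\geq4K(\beta)$. So by Lemma \ref{transfer}(2), $W$ contains $z^4$ for some cyclically reduced conjugate $z$ of $\beta(s)^{\pm1}$.

If $z^2$ had two equal adjacent letters, then $z^4$ would contain the same block of $W$ at two places $|z|$ apart. This would make $z$ conjugate to a power of $w$, and $s$ conjugate to a power of $\alpha(w)$, contrary to $\|\alpha(w)\|>2$. So $z^4$ lies inside one block, and $z$ is a power of a word of length two. As $s$ is not a proper power, $K(\beta)=|z|=2$. By Lemma \ref{helly}, $L(\beta)=r$, so $\alpha$ is a signed permutation $\sigma$ up to an inner automorphism.

The blocks of $\sigma(W)$ have the same lengths as those of $W$. The increasing lengths of the $m$ given blocks therefore determine their direction and position in $\sigma(W)$. Hence $\sigma(c_k)=c_k$ for $m$ consecutive values of $k$, and $\sigma$ is the identity. As in Lemma \ref{rigid}, it follows that $\alpha(w)=w$. \hfill$\diamond$

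\medskip
For large $n$, any $2m+k_0$ consecutive blocks include $m$ consecutive ones with exponents at least $k_0$. So condition (ii) holds with $M=2n(2m+k_0+1)$. Since $M$ is linear in $n$ and $\ell$ is quadratic, $M+2<\lambda\ell$ for large $n$.
\end{proof}

\section{Invariant random subgroups}

\subsection{Characteristic random subgroups}

We use Greendlinger's lemma in the following form, see \cite[Chapter V, Theorem 4.4]{LS77}. If $S$ has the $C'(1/6)$ property, then every non-trivial reduced word in the normal closure of $S$ has a subword $u$ that is an initial segment of some $x\in\tilde S$ with $|u|>|x|/2$.

\begin{proof}[Proof of Corollary \ref{crs}]
Take a cyclically reduced $w$ as in Theorem \ref{main} or Theorem \ref{higher}, with $\lambda=1/6$, and let $c$ be its conjugacy class.

(1) Let $S=\{\eta(w)\mid\eta\text{ is not inner}\}$. If $w$ were in the normal closure of $S$, some cyclic permutation of $w$ would begin with more than half of a word $x\in\tilde S$. This cyclic permutation is not $x$, because no element of $S$ is conjugate to $w^{\pm1}$. That contradicts the $C'(1/6)$ property of the orbit.

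(2) For $E\subseteq\Out(\F_r)$, let $\Lambda_E$ be the subgroup generated by the classes $g\cdot c$ with $g\in E$. By (1), $g\cdot c\subseteq\Lambda_E$ if and only if $g\in E$. So $E\mapsto\Lambda_E$ is an $\Aut(\F_r)$-equivariant Borel injection of $2^{\Out(\F_r)}$ into $\sub(\F_r)$. As in \cite{O22}, push forward the Bernoulli measures with parameters $p\in(0,1)$. These are non-atomic and weakly mixing, since $\Out(\F_r)$ is infinite, and their images are distinct.
\end{proof}

\subsection{Co-induction}

The proof of the co-induction theorem in \cite{KQ19} is already brief. It becomes a little shorter if the description by intersections in \cite[Remark 5.2]{KQ19} is taken as the definition, since one then need not realize invariant random subgroups by actions, as is done there using \cite{AGV14}. We claim no new idea here.

Let $\Gamma\leq\Delta$ be countable groups and $T$ a transversal for the left cosets of $\Gamma$, so that the normal core is $\core_\Delta(\Gamma)=\bigcap_{t\in T}t\Gamma t^{-1}$. Write $\irs(\Gamma)$ for the set of invariant random subgroups of $\Gamma$, and $N_F^\Gamma$ for the set of subgroups of $\Gamma$ containing a finite set $F$. For a measure preserving action $a$ of $\Gamma$ on a non-atomic standard probability space $(X,\mu)$, let $\type(a)$ be the law of the stabilizer of a random point. The {\bf co-induced action} $\cind_\Gamma^\Delta(a)$ is the left translation action of $\Delta$ on the maps $f\colon\Delta\to X$ satisfying $f(\delta\gamma)=\gamma^{-1}\cdot f(\delta)$ for $\gamma\in\Gamma$, where the values $f(t)$, $t\in T$, are independent with law $\mu$.

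\begin{thm}[{\cite[Theorem 1.1]{KQ19}}]
There is a map $\cind_\Gamma^\Delta\colon\irs(\Gamma)\to\irs(\Delta)$ such that $\cind_\Gamma^\Delta(\theta)$ concentrates on $\sub(\core_\Delta(\Gamma))$,
\[\cind_\Gamma^\Delta(\theta)(N_F^\Delta)=\prod_{t\in T}\theta(N_{t^{-1}Ft}^\Gamma)\qquad\text{for finite }F\subseteq\core_\Delta(\Gamma),\]
and $\cind_\Gamma^\Delta(\type(a))=\type(\cind_\Gamma^\Delta(a))$ for every action $a$ as above.
\end{thm}

\begin{proof}
Let $(\Lambda_t)_{t\in T}$ be independent with law $\theta$, and define $\cind_\Gamma^\Delta(\theta)$ to be the law of $\bigcap_tt\Lambda_tt^{-1}$. This subgroup lies in the core, and independence gives the product formula. Each factor of the product depends only on the coset $t\Gamma$, so conjugating $F$ merely permutes the factors. The sets $N_F^\Delta$ determine a probability measure on $\sub(\Delta)$, so this law is invariant.

If $\delta^{-1}t\notin t\Gamma$, then $f(\delta^{-1}t)$ and $f(t)$ are independent with the non-atomic law $\mu$, so they differ almost surely. If $\delta^{-1}t\in t\Gamma$, then $f(\delta^{-1}t)=(t^{-1}\delta t)\cdot f(t)$. Hence the stabilizer of almost every $f$ is $\bigcap_tt\,\stab_a(f(t))\,t^{-1}$, which proves the last assertion.
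\end{proof}

\end{document}
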